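\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Range}{Range}

\title{The Threshold for Exact Low Rank in Compositional Kernel Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel ridge regression with a learnable linear transformation of the input is known to return a transformation of exactly low rank when the dimension $d$ and the ridge parameter $\lambda$ are fixed and the sample size $n$ tends to infinity. We determine how these three quantities must be related. Suppose that the response is bounded and that the noise directions are independent and sub-Gaussian. For every $s\ge\log n$, with probability $1-e^{-s}$, the rank of every global minimizer equals the dimension of the predictive subspace whenever $C\sqrt{(d+s)/n}\le\lambda\le\lambda_0$. No smoothness of the regression function is needed, and we show that the lower endpoint is optimal up to the constant. In particular, a sample size linear in $d$ suffices, and a single estimator recovers the dimension, the subspace and the regression function.
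\end{abstract}

\section{Introduction}

A compositional model learns a representation of its input together with a predictor that acts on the representation. One of the simplest examples inserts a linear map into kernel ridge regression. Given i.i.d.\ copies $(X_i,Y_i)_{i\le n}$ of $(X,Y)\in\R^d\times\R$, it solves
\begin{equation}\label{eq:main}
\min_{U\in\R^{d\times d}}\ \min_{f\in H}\ \E_n[(Y-f(UX))^2]+\lambda\|f\|_H^2 ,
\end{equation}
where $\E_n$ is the sample average and $H$ is a reproducing kernel Hilbert space (RKHS) with a radial kernel. The matrix $U$ is neither penalized nor constrained.

Suppose that $\E[Y|X]$ depends on $X$ only through its projection on a subspace $S$. Chen, Li, Liu and Ruan \cite[Theorem 2]{CLLR} proved that, with probability tending to one, all minimizers of \eqref{eq:main} have $\rank(U)\le\dim S$. For small $\lambda$, equality holds and $\ker U$ converges to $S^\perp$.

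Their theorem keeps $d$ and $\lambda$ fixed and gives no rate. It therefore does not describe the case in which $d$ is comparable to $n$, although their experiments show the effect at $n=300$ and $d=50$. Nor does it allow $\lambda\to0$, which consistent prediction requires. Rates and the proportional regime are both listed as open in \cite[Section 10]{CLLR}.

\subsection{Main Results}

We address two questions.
\begin{itemize}
\item[$(\mathsf{P1})$] For which triples $(n,d,\lambda)$ do the minimizers of \eqref{eq:main} have the correct rank?
\item[$(\mathsf{P2})$] In that range, how accurate are the learned subspace and the learned predictor?
\end{itemize}

\subsubsection{Assumptions}

Write $X=(T,Z)\in\R^k\times\R^{d-k}$, $S=\R^k\times\{0\}$ and $g(T)=\E[Y|T]$. We identify $S^\perp$ with $\R^{d-k}$. Section~\ref{sec:relax} treats other coordinate systems.

\medskip\noindent\emph{$(\mathsf{A1})$ Predictive subspace.}
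\begin{assumption}\label{as:signal}
$\E[Y^2+|T|^2]<\infty$ and $g\neq0$. The law of $T$ is carried by an open convex set $\Omega$, on which it has a positive continuous density $p_T$. Its one-dimensional marginals have densities at most $\kappa$. The function $g$ does not factor through the projection on a proper subspace of $\R^k$.
\end{assumption}
The last condition makes $S$ the central mean subspace \cite{CookLi}. We allow $k=0$, in which case $g$ is a nonzero constant.

\medskip\noindent\emph{$(\mathsf{A2})$ Noise directions.}
\begin{assumption}\label{as:noise}
$Z$ is independent of $(T,Y)$, is centered, and has identity covariance. For every unit vector $v$, the variable $v\cdot Z$ has a density at most $\kappa$, and $\E\exp((v\cdot Z)^2/\kappa^2)\le2$.
\end{assumption}

\noindent\emph{$(\mathsf{A3})$ The kernel.}
\begin{assumption}\label{as:kernel}
The kernel of $H$ is $\psi(|x-x'|^2)$, where $\psi(z)=\int e^{-\tau z}\mu(d\tau)$ and $\mu$ is a probability measure on $(0,\infty)$ with $\int(\tau^3+\tau^{-8}+\tau^{-k/2})\,\mu(d\tau)<\infty$.
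\end{assumption}
This covers the Gaussian kernel and the Sobolev kernels of \cite[Example 2]{CLLR} with shape parameter above $3$. Let $H_k$ be the RKHS of the same kernel on $\R^k$, and put
\[
\cA(\lambda)=\inf_{h\in H_k,\ A\in\R^{k\times k}}\ \E[(h(AT)-g(T))^2]+\lambda\|h\|_{H_k}^2 .
\]
This quantity does not involve $d$. It tends to zero with $\lambda$, because $H_k$ is dense in $L^2(\P_T)$ \cite[Lemma 2]{CLLR}.

These assumptions are stronger than those of \cite{CLLR}. That paper asks for eight moments in place of sub-Gaussian tails, for continuity in place of density bounds, and for less regularity of $\psi$. It also lets the noise in $Y$ depend on $Z$, a case to which we return in Proposition~\ref{prop:relax}.

\subsubsection{Formal Statements}

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{as:signal}--\ref{as:kernel} hold and fix $\Lambda<\infty$. There are constants $C,\lambda_0>0$, depending only on the law of $(T,Y)$ and on $\kappa,\psi,\Lambda$, with the following property. Let $n\ge2$, $s\ge\log n$, $M\ge1$ and
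\[
\eta=M\sqrt{(d+s)/n}.
\]
With probability at least $1-e^{-s}-n\P(|Y|>M)$, simultaneously for all $\lambda\in[C\eta,\Lambda]$, problem \eqref{eq:main} has a minimizer, and every minimizer $(U,f)$ satisfies:
\begin{itemize}
\item[$\mathsf{(a)}$] $\rank(U)\le k$.
\item[$\mathsf{(b)}$] If $\lambda\le\lambda_0$, then $\rank(U)=k$ and $\|\Pi_{\ker U}-\Pi_{S^\perp}\|_\op\le C\eta\|f\|_H$.
\item[$\mathsf{(c)}$] With the expectation taken over a new observation,
\[
\E[(f(UX)-g(T))^2]+\lambda\|f\|_H^2\le C\big(\cA(\lambda)+\E[Y^2\1_{|Y|>M}]\big).
\]
\end{itemize}
\end{theorem}

We record three consequences for bounded $Y$.
\begin{itemize}
\item For fixed $\lambda\le\lambda_0$ and $n\ge C_\lambda d$, the rank is correct with probability $1-e^{-c_\lambda n}$.
\item If $d/n\to0$ and $\lambda=C\eta$ with $s=\log n$, then the rank, the subspace and the regression function are all estimated consistently.
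\item If moreover $g\in H_k$, then $\|f\|_H=O(1)$. The subspace error and the squared prediction error are then both $O(\sqrt{(d+\log n)/n})$.
\end{itemize}
For a polynomial $g$ with Gaussian covariates and noise, $M$ can be taken to be a power of $\log n$.

The second result shows that the range of $\lambda$ cannot be enlarged. Both of its models have bounded responses.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[$\mathsf{(a)}$] Let $X\sim N(0,I_d)$, and let $Y$ be uniform on $\{0,2\}$ and independent of $X$, so that $k=0$. Let Assumption~\ref{as:kernel} hold. There is $c>0$ such that, if $s\ge1$ and $d+s\le cn$, then with probability at least $ce^{-s/2}$ there is no minimizer of rank $0$ for any $\lambda\le c\sqrt{(d+s)/n}$.
\item[$\mathsf{(b)}$] Let the kernel be Gaussian and $k\ge1$. Let $Y=g(T)+\epsilon$, where $g\in H_k$, Assumption~\ref{as:signal} holds, $Z\sim N(0,I)$, $\epsilon$ is a uniform random sign, and $T,Z,\epsilon$ are independent. There are $c,C>0$ such that, if $Cd\le n\le d^2$, then with probability at least $0.9$ there is no minimizer of rank at most $k$ for any $\lambda\in[d/n,\,c\sqrt{d/n}]$.
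\end{itemize}
\end{theorem}

By part $\mathsf{(a)}$, the threshold $\sqrt{(d+s)/n}$ is optimal in all of $n$, $d$ and $s$. By part $\mathsf{(b)}$, the same threshold appears for every dimension of $S$.

\subsection{Technical Insights}

The argument of \cite{CLLR} rests on \emph{sharpness}: the population objective grows linearly when $U^\top U$ is perturbed along $S^\perp$. Sharpness is passed to the sample by uniform convergence of gradients. This transfer is costly in our regime, because the gradient carries a factor $1/\lambda$ and $U$ has $d^2$ entries. We instead prove sharpness directly at the empirical minimizer, using three ingredients.
\begin{itemize}
\item (A sample oracle.) We condition on $(T_i,Y_i)_{i\le n}$ and compare the minimizer with the kernel ridge fit that uses $T$ alone. The comparison is an exact identity whose only random term is centered in $Z$.
\item (One frequency at a time.) The random term is a superposition of averages of $e^{iw\cdot Z}$. The supremum over $U$ becomes a supremum over a vector $w$, which costs $d$ parameters.
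\item (Control of the noise columns.) The columns of $U$ that act on $Z$ must be bounded by the gap to the oracle. Stationarity in $U$ gives this when $\|f\|_H$ is large. Identifiability of $S$ gives it otherwise.
\end{itemize}
The resulting slope along $S^\perp$ is at least of order $\lambda\|f\|_H^2$. In this respect the ridge penalty on $f$ behaves like a nuclear norm penalty on $U^\top U$.

\subsection{Related Works}
\begin{itemize}
\item (The unconstrained model.) The closest work is \cite{CLLR}. From it we take the idea of averaging over translations by the noise, the positive definiteness of $-\psi'$, and the dimension count that turns sharpness into a rank bound. Li and Ruan study the population landscape and a gradient flow \cite{LR1,LR2}. For diagonal $U$, Jordan, Liu and Ruan \cite{JLR} obtain exact sparsity along a gradient flow with probability $1-e^{-cn\lambda^8}$. Population results for that model are in \cite{RLJ}.
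\item (Constrained and algorithmic variants.) Kernel dimension reduction \cite{FBJ} fixes the rank in advance. Huang et al.\ \cite{Huang} prove excess risk bounds under rank and norm constraints, and select the rank on held-out data. Zhu et al.\ \cite{Zhu} recover $S$ from the leading eigenvectors of an average gradient outer product, with $n$ polynomial in $d$. These results do not concern the exact rank of \eqref{eq:main}.
\item (Methods.) Comparison with an oracle follows the spirit of Wainwright's analysis of the Lasso \cite{Wain}. Reduction to single Fourier modes goes back to Barron \cite{Barron}. Rank consistency under an explicit nuclear norm penalty is studied in \cite{Bach}.
\end{itemize}

\subsection{Notation}
Functions of the data are identified with vectors in $\C^n$, and $\|y\|_n^2=\E_n|y|^2$. The letters $c,C$ denote positive constants with the dependence allowed in Theorem~\ref{thm:upper}. Put
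\[
\eps=\sqrt{(d+s)/n},\qquad \eta=M\eps,\qquad \delta=\eta/\lambda,\qquad Y_M=Y\1_{|Y|\le M}.
\]
In the proof of Theorem~\ref{thm:upper} we may assume $M\ge M_0$ for a large constant $M_0$, since enlarging $M$ to $M_0$ only changes $C$. We also assume $\delta\le\delta_0$ for a small constant $\delta_0$, which is chosen last. In particular $\eta\le1$ and $\lambda\ge n^{-1/2}$. When $k=0$, statements about the blocks $A,B$ below are void.

\section{Preliminaries}

\subsection{Fourier Representation}
Let $\pi$ be the law of independent $\tau\sim\mu$ and $\xi\sim N(0,I_d)$, and put $\omega=\sqrt{2\tau}\,\xi$. Then $\psi(|x|^2)=\E_\pi e^{i\omega\cdot x}$. We write $\|\cdot\|$ for the norm of $L^2(\pi)$, and $\|\cdot\|_\tau$, $\langle\cdot,\cdot\rangle_\tau$ for the norm and inner product of $L^2(\tau\,d\pi)$.

The map $\psi(|\cdot-x|^2)\mapsto e^{-i\omega\cdot x}$ extends to an isometry $f\mapsto\alpha$ of $H$ into $L^2(\pi)$, and $f(x)=\E_\pi[\alpha e^{i\omega\cdot x}]$. Split $\omega=(\omega',\omega'')\in\R^k\times\R^{d-k}$, and split $\xi$ likewise. The same representation holds for $H_k$ with $\omega'$. Hence every $h\in H_k$ extends to an element of $H$ with the same norm, and $h(AT)$ is a feasible predictor in \eqref{eq:main}. Its objective value is
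\[
L_n(h,A)=\|Y-h(AT)\|_n^2+\lambda\|h\|_{H_k}^2 .
\]

By rotation invariance of $H$, we may take
\[
U=\begin{pmatrix}A&B\\0&D\end{pmatrix},\quad A\in\R^{k\times k},\qquad V=\begin{pmatrix}B\\D\end{pmatrix},\qquad \rho=\|V\|_F,\qquad \rho_D=\|D\|_F .
\]
Then $\omega\cdot UX=u\cdot T+w\cdot Z$, where $u=A^\top\omega'$ and $w=V^\top\omega=B^\top\omega'+D^\top\omega''$. Put
\[
m=\min(|w|,1),\qquad \ell=\log(2+|u|/n+|w|).
\]
If $\|A\|_\op\le n$, then Assumption~\ref{as:kernel} gives
\begin{equation}\label{eq:mom}
\|w\|_{L^4(\pi)}\le C\rho,\qquad \|\ell\|_{L^4(\pi)}\le C\log(2+\rho).
\end{equation}

\subsection{First Variation}
For a given $U$, let $f$ solve the inner problem in \eqref{eq:main}. Its value $J_n$ is a continuous function of $\Sigma=U^\top U$. Write $F(x)=f(Ux)$, $r=Y-F(X)$ and $R=\|f\|_H$, so that $\|r\|_n^2+\lambda R^2\le\|Y\|_n^2$. The Euler--Lagrange equation says that $f$ corresponds to $\alpha=\lambda^{-1}\E_n[re^{-i\omega\cdot UX}]$.

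The derivative of $J_n$ at $\Sigma$ in the direction $vv^\top$ is \cite[Section 2.6]{CLLR}
\begin{equation}\label{eq:var}
J_n'(v)=-\frac1{\lambda n^2}\sum_{i,j}r_ir_j\,\psi'(|U(X_i-X_j)|^2)\,(v\cdot(X_i-X_j))^2 .
\end{equation}
Put $\alpha_j=\lambda^{-1}\E_n[r\,(v\cdot X)^je^{-i\omega\cdot UX}]$. Since $-\psi'(|x|^2)=\E_\pi[\tau e^{i\omega\cdot x}]$,
\begin{equation}\label{eq:var2}
J_n'(v)=2\lambda\big(\operatorname{Re}\langle\alpha_2,\alpha\rangle_\tau-\|\alpha_1\|_\tau^2\big).
\end{equation}
At a minimizer, $J_n'(v)\ge0$ for all $v$. Equality holds for $v\in\Range(U^\top)$, because $\Sigma-tvv^\top\succeq0$ for small $t>0$.

\subsection{Anti-concentration}
Let $\Phi(w)=\E e^{iw\cdot Z}$, and for a unit vector $v$ let $\Phi_v(w)=\E[(v\cdot Z)e^{iw\cdot Z}]$. Taylor's formula and Assumption~\ref{as:noise} give
\begin{equation}\label{eq:taylor}
|1-\Phi|+|\Phi_v|+\big|\E[((v\cdot Z)^2-1)e^{iw\cdot Z}]\big|\le Cm,\qquad |\Phi_v-iv\cdot w|\le Cm|w|.
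\end{equation}
A \emph{slab} is a set of the form $\{x:|b\cdot x-t|\le t'\}$.

\begin{lemma}\label{lem:anti}
{\rm(i)} $1-|\Phi(w)|^2\ge cm^2$.

{\rm(ii)} $\sup_x\E\,\psi(|U(X-x)|^2)\le C\|U\|_F^{-1/2}$, and the same holds with $T$ or $Z$ in place of $X$. If the empirical probability of every slab exceeds its true probability by at most $C\eps$, then $\sup_x\E_n\psi(|U(X-x)|^2)\le C(\eps+\|U\|_F^{-1/2})$.
\end{lemma}
\begin{proof}
(i) Let $Z'$ be an independent copy of $Z$ and $W=w\cdot(Z-Z')/|w|$. Then $1-|\Phi|^2=\E[1-\cos(|w|W)]$ and $\P(|W|\le2)\ge1/2$. The set of $x\in[-2,2]$ for which $|w|x$ lies within $tm$ of a period of the cosine has length at most $Ct$. Since $W$ has density at most $\kappa$, a small constant $t$ gives the claim.

(ii) We have $e^{-\tau|y|^2}\le(1+2\tau|y|^2)^{-1/2}=\E_\xi e^{-\tau(\xi\cdot y)^2}$. Hence $\psi(|Uy|^2)\le\E_\xi\psi((U^\top\xi\cdot y)^2)$. For fixed $b$, the function $\psi((b\cdot(X-x))^2)$ is an average of indicators of slabs. The one-dimensional marginals of $X$ have densities at most $\sqrt2\kappa$, and $\int\psi(t^2)\,dt<\infty$. So this function has mean at most $\min(1,C/|b|)\le C|b|^{-1/2}$. Finally, Jensen's inequality with weights proportional to the squared singular values of $U$ gives $\E|U^\top\xi|^{-1/2}\le C\|U\|_F^{-1/2}$.
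\end{proof}

\subsection{The Oracle Problem}
Given $A$, let $h$ minimize $L_n(\cdot,A)$, and write $G(t)=h(At)$ and $a=Y-G(T)$. Then $h$ corresponds to $\beta=\lambda^{-1}\E_n[ae^{-iu\cdot T}]$, and $\|a\|_n^2+\lambda\|\beta\|^2\le\|Y\|_n^2$. For given $(A,\lambda)$, these objects do not depend on the $Z_i$.

For weights $y\in\C^n$ and a function $q$ of $z$, put $\Delta[y;q]=\E_n[y\,(q(Z)-\E q(Z))]$. Define
\[
\gamma=\E_\pi\E_Z|\alpha e^{iw\cdot Z}-\beta|^2,\qquad \cE=\|F-G\|_n^2+\lambda\gamma,\qquad \Xi=\Delta[ae^{iu\cdot T};e^{iw\cdot z}].
\]

\begin{lemma}\label{lem:id}
For every $U$,
\begin{gather}
\cE+L_n(h,A)-J_n=2\E_\pi[\alpha\Xi],\label{eq:id}\\
\|\alpha-\beta\|+\|\alpha m\|+\|\beta m\|\le C\sqrt\gamma.\label{eq:gam}
\end{gather}
\end{lemma}
\begin{proof}
We have $\E_n[aG]=\lambda\|\beta\|^2$ and $\E_n[aF]=\E_\pi[\alpha\Xi]+\lambda\E_\pi[\alpha\Phi\bar\beta]$. Substitute these into
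\[
J_n-L_n(h,A)=\|F-G\|_n^2-2\E_n[a(F-G)]+\lambda(\|\alpha\|^2-\|\beta\|^2).
\]
This gives \eqref{eq:id}, because $\gamma=\|\alpha\|^2+\|\beta\|^2-2\E_\pi[\alpha\Phi\bar\beta]$. Next,
\[
\E_Z|\alpha e^{iw\cdot Z}-\beta|^2=|\alpha\Phi-\beta|^2+|\alpha|^2(1-|\Phi|^2).
\]
Lemma~\ref{lem:anti}(i) now bounds $\|\alpha m\|$, and \eqref{eq:taylor} then bounds $\|\alpha-\beta\|$. The bound on $\|\beta m\|$ follows from these two.
\end{proof}

We also fix some test functions. The vectors $\int g\nabla\phi\,dt$, $\phi\in C_c^\infty(\Omega)$, span $\R^k$. Otherwise a directional derivative of $g$ would vanish as a distribution on the convex set $\Omega$, contrary to Assumption~\ref{as:signal}. So there are $\phi_1,\dots,\phi_k\in C_c^\infty(\Omega)$ with
\begin{equation}\label{eq:test}
\Big(\int g\,\partial_i\phi_j\,dt\Big)_{i,j}=I_k .
\end{equation}
Let $\mathcal X$ be the finite set of bounded functions $\phi_j/p_T$ and $\partial_i\phi_j/p_T$.

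\section{Uniform Approximation}

This section contains all the probability needed for Theorem~\ref{thm:upper}. Let $\mathcal Y$ consist of the vectors $\chi(T)$ with $\chi\in\mathcal X$, together with the vectors
\[
a^i\,\big(\vartheta\cdot\nabla h(AT)\big)^j,\qquad 0\le i\le4,\quad 0\le j\le2,\quad |\vartheta|\le1,\quad \|A\|_\op\le n,\quad n^{-1/2}\le\lambda\le\Lambda.
\]
Put $N(y)=\|y\|_n+\sqrt\eps\,\|y\|_\infty+n^{-2}$.

\begin{proposition}\label{prop:event}
With probability at least $1-e^{-s}-n\P(|Y|>M)$, the following hold for all $u\in\R^k$, all $w\in\R^{d-k}$ and all unit $v\in\R^{d-k}$.
\begin{itemize}
\item[\rm(E1)] $\max_i|Y_i|\le M$, $\|Y\|_n\le C$, and the slab condition of Lemma~\ref{lem:anti} holds.
\item[\rm(E2)] $|(\E_n-\E)[\chi e^{iu\cdot T}]|\le C\eta\log(2+|u|/n)$ for $\chi\in\mathcal X\cup\{1,Y_M\}$.
\item[\rm(E3)] $\E_n[|y|(1+(v\cdot Z)^2)]\le C(\|y\|_n+\eps^{3/2}\|y\|_\infty)$ for every $y\in\C^n$.
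\item[\rm(E4)] $|\Delta[ye^{iu\cdot T};(v\cdot z)^je^{iw\cdot z}]|\le C\eps N(y)\,\ell$ for $y\in\mathcal Y$ and $j=0,1,2$.
\end{itemize}
\end{proposition}

The proof uses a standard chaining bound.

\begin{lemma}\label{lem:chain}
Let $q_t(z)$ be continuous in $t$, where $t$ ranges over a subset of a ball of radius $2$ in $\R^{d'}$. Suppose that for all integers $l\ge2$,
\[
\E|q_t(Z)|^l\le l!\,\sigma^2b^{l-2},\qquad \E|q_t(Z)-q_{t'}(Z)|^l\le l!\,\sigma^2b^{l-2}|t-t'|^l .
\]
For fixed $y$ and $x\ge d'$, with probability at least $1-Ce^{-x}$,
\[
\sup_t|\Delta[y;q_t]|\le C\big(\sigma\|y\|_n\sqrt{x/n}+b\|y\|_\infty\,x/n\big).
\]
\end{lemma}
\begin{proof}
For $i\ge0$ take a $2^{-i}$-net of size at most $e^{Cd'(i+1)}$. Link each of its points to a nearest point of the preceding net. Apply Bernstein's inequality \cite[Theorem 2.10]{BLM} with exponent $C(i+1)x$ to the links at level $i$, and to the points at level $0$. Level $i$ contributes at most $2^{-i}(i+1)$ times the stated bound. Sum over $i$.
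\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
It suffices to bound the failure probability by $Ce^{-s}+n\P(|Y|>M)$, since we may then replace $s$ by a constant multiple.

\emph{(E1) and (E2).} Bernstein's inequality for $Y_M^2$ gives $\|Y_M\|_n\le C$. On a class of sets of VC dimension $d'$, empirical probabilities are uniformly within $C\sqrt{(d'+s)/n}$ of the true ones with probability $1-e^{-s}$ \cite[Chapter 8]{Ver}. Slabs have VC dimension at most $Cd$.

By Markov's inequality we may also assume $\max_i|T_i|\le e^{Cs}$. For each $l\ge1$, cover $\{|u|\le2^ln\}$ by $e^{Cls}$ cells of diameter $e^{-Cs}$. Hoeffding's inequality with exponent $Cls$, applied at one point of each cell, gives (E2).

\emph{(E3).} Put $L=\eps^{-1/2}$ and
\[
\sigma_0=1,\qquad \sigma_1(x)=x,\qquad \sigma_2(x)=\min(x^2,L^2),\qquad \sigma_+(x)=x^2-\sigma_2(x).
\]
Given two parameter values, let $W$ be $1$ plus the sum of $|e\cdot Z|$ over the unit vectors $e$ in the directions $v$, $v'$, $v-v'$ and $w-w'$. Then $\E W^{2l}\le C^ll!$. The table bounds each function below, and its difference quotient in the parameter, up to a constant. It also lists the resulting values in Lemma~\ref{lem:chain}.
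\[
\begin{array}{l|l|l}
\text{function}&\text{bound}&(\sigma,b)\\\hline
\sigma_+(v\cdot z)&W^2\1_{W>L}&(C/L,\ C)\\
\sigma_2(v\cdot z)^2&W^2\min(W,L)^2&(C,\ CL^2)\\
\sigma_j(v\cdot z)e^{iw\cdot z},\ j\le 2&W^2\min(W,L)&(C,\ CL)
\end{array}
\]
We have $\E\sigma_+(v\cdot Z)\le CL^{-3}$. So the first two rows, with $y=1$ and $x=C(d+s)$, give
\begin{equation}\label{eq:tail}
\sup_v\E_n\sigma_+(v\cdot Z)\le C\eps^{3/2},\qquad \sup_v\|\sigma_2(v\cdot Z)\|_n\le C.
\end{equation}
This implies (E3).

\emph{(E4).} Condition on $(T_i,Y_i)_{i\le n}$, which fixes $\mathcal Y$. With $K_A$ the kernel matrix of the points $AT_i$,
\[
a=\Big(I+\frac{K_A}{n\lambda}\Big)^{-1}Y,\qquad \nabla h(AT_i)=\frac2{n\lambda}\sum_ja_j\psi'(|A(T_i-T_j)|^2)A(T_i-T_j).
\]
The functions $\psi'$ and $\psi''$ are bounded, and $n$, $M$, $1/\lambda$ and $\max_i|T_i|$ are at most $e^{Cs}$. Hence the elements of $\mathcal Y$ are bounded by $e^{Cs}$ and are $e^{Cs}$-Lipschitz in $(A,\lambda,\vartheta)$.

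For each $l\ge1$, the vectors $ye^{iu\cdot T}$ with $y\in\mathcal Y$ and $|u|\le2^ln$ therefore have an $n^{-3}$-net in $\|\cdot\|_\infty$ of size $e^{Cls}$. Cover $\{|w|\le2^l\}$ by $e^{Cld}$ unit balls. For each net point and each ball, apply Lemma~\ref{lem:chain} to the third row with $x=Cl(d+s)$. The resulting bound is $Cl\eps N(y)$, and we may take $l\le C\ell$.

By \eqref{eq:tail}, replacing $\sigma_2(x)$ by $x^2$ costs $C\eps^{3/2}\|y\|_\infty$. By (E3), passing from the net to all weights costs $Cn^{-3}\le C\eps n^{-2}$.
\end{proof}

We draw two consequences. First, for $|w|\le1$ integrate (E4) along the segment from $0$ to $w$, using polarization for products of two linear forms. For $|w|>1$ use (E4) directly. For $y\in\mathcal Y$ this gives
\begin{equation}\label{eq:ray}
\begin{split}
|\Delta[ye^{iu\cdot T};e^{iw\cdot z}]|+|\Delta[ye^{iu\cdot T};(v\cdot z)(e^{iw\cdot z}-1)]|&\le C\eps N(y)\,m\ell,\\
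|\Delta[ye^{iu\cdot T};e^{iw\cdot z}-iw\cdot z]|&\le C\eps N(y)\,m|w|\ell .
\end{split}
\end{equation}
Since $\|a\|_\infty\le M+C\lambda^{-1/2}$, we have $\eps N(a)\le C\eta$.

Second, let $G_0=h_0(A_0T)$ with $h_0\in H_k$ and $\|A_0\|_\op\le n$. Insert the Fourier representations of $G_0$ and $G_0^2$ into (E2). This gives
\begin{equation}\label{eq:ulln}
\big|\E_n[G_0^2-2YG_0]-\E[G_0^2-2Y_MG_0]\big|\le C\eta\,(1+\|h_0\|_{H_k}^2).
\end{equation}

\section{Empirical Minimizers}

In this section and the next we work on the event of Proposition~\ref{prop:event}. The aim of this section is the following estimate.

\begin{proposition}\label{prop:key}
Every minimizer satisfies $\rho\le1$ and
\begin{equation}\label{eq:key}
\cE\le C\delta^2\lambda^2R^2,\qquad \rho^2\le C\delta^2\lambda R^2 .
\end{equation}
\end{proposition}

\subsection{Existence}
\begin{lemma}\label{lem:exist}
A minimizer exists. Every minimizer satisfies
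\[
c\le R\le C\lambda^{-1/2},\qquad \|U\|_F\le CR^4\le C\lambda^{-2}\le n .
\]
The infimum defining $\cA(\lambda)$ may be restricted to $\|A\|_\op\le n$.
\end{lemma}
\begin{proof}
Since $g\neq0$ and $H_k$ is dense, there are $h_0\in H_k$ and $c_0>0$ with
\[
\E[h_0(T)^2-2Yh_0(T)]+\Lambda\|h_0\|_{H_k}^2=-3c_0.
\]
For large $M_0$ and small $\delta_0$, \eqref{eq:ulln} gives $L_n(h_0,I)\le\|Y\|_n^2-2c_0$.

Take any $U$ with $J_n\le\|Y\|_n^2-c_0$. Then $c_0\le2\E_n[YF]\le C\|F\|_n\le CR$. The operator norm of the kernel matrix is at most its largest row sum, so Lemma~\ref{lem:anti}(ii) gives
\[
c\le\|F\|_n^2\le CR^2(\eps+\|U\|_F^{-1/2}).
\]
As $\eps R^2\le C\delta$, we obtain $\|U\|_F\le CR^4$. Also $C\lambda^{-2}\le C\delta^2n\le n$. The sublevel set is thus bounded, and a minimizer exists. The same argument with $\E$ in place of $\E_n$, and without the term $\eps$, proves the last claim.
\end{proof}

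From now on $(U,f)$ is a minimizer, and $h$ is the oracle for its block $A$. Put
\[
\Gamma=\sqrt\cE+\eta R .
\]

\subsection{Preparatory Lemmas}

\begin{lemma}\label{lem:crude}
We have
\begin{equation}\label{eq:crude}
\gamma\le C\delta^2\log^2(2+\rho)\le C\delta^2R^2,\qquad \Gamma\le C\delta\sqrt\lambda\,\log(2+\rho),
\end{equation}
and $R/2\le\|\beta\|\le2R$. Moreover,
\begin{equation}\label{eq:oracle}
\E[(G-g)^2]+\lambda R^2\le C\big(\cA(\lambda)+\E[Y^2\1_{|Y|>M}]\big).
\end{equation}
\end{lemma}
\begin{proof}
By optimality, $L_n(h,A)\ge J_n$. Hence \eqref{eq:id}, \eqref{eq:ray}, \eqref{eq:gam} and \eqref{eq:mom} give
\[
\lambda\gamma\le\cE\le2\E_\pi[\alpha\Xi]\le C\eta\,\|\alpha m\|\,\|\ell\|\le C\eta\sqrt\gamma\,\log(2+\rho).
\]
Since $\log(2+\rho)\le CR$ and $\eta R\le C\delta\sqrt\lambda$, this proves \eqref{eq:crude}. The bounds on $\|\beta\|$ then follow from \eqref{eq:gam}.

The same display and \eqref{eq:id} show that $L_n(h,A)\le J_n+C\delta^2\lambda R^2$. Also $J_n\le L_n(h_0,A_0)$ for every pair $(h_0,A_0)$. Let $\|A_0\|_\op\le n$, and apply \eqref{eq:ulln} to both pairs. With $g_M=\E[Y_M|T]$, and using $R\ge c$, we get
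\[
\E[(G-g_M)^2]+\lambda\|\beta\|^2\le\E[(G_0-g_M)^2]+\lambda\|h_0\|_{H_k}^2+C\delta\lambda(R^2+\|h_0\|_{H_k}^2).
\]
Absorb the term in $R^2$, use $\E[(g-g_M)^2]\le\E[Y^2\1_{|Y|>M}]$, and minimize over $(h_0,A_0)$.
\end{proof}

The next lemma bounds the noise columns of $U$ in terms of $\gamma$.

\begin{lemma}\label{lem:unc}
There is a constant $\tau_0>0$ with $\|\beta\1_{\tau\ge\tau_0}\|\ge cR$. Furthermore,
\[
\rho_D\le C\sqrt\gamma/R\le1,\qquad \lambda^{1/4}R^2\min(\rho^2,1)\le C\gamma .
\]
\end{lemma}
\begin{proof}
Choose $\tau_0$ with $\mu([\tau_0,\infty))>0$. The conditional law of $\tau$ given $\omega'$ is proportional to $\tau^{-k/2}e^{-|\omega'|^2/4\tau}\mu(d\tau)$. The exponential factor increases with $\tau$. So the conditional probability of $\{\tau\ge\tau_0\}$ is at least its value at $\omega'=0$, which is positive. Since $\beta$ depends only on $\omega'$, the first claim follows.

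One of the two vectors $B^\top\omega'\pm D^\top\omega''$ is at least as long as both summands. The symmetry $\xi''\mapsto-\xi''$ and \eqref{eq:gam} therefore give
\begin{equation}\label{eq:split}
\|\beta\min(|B^\top\omega'|,1)\|+\|\beta\min(|D^\top\omega''|,1)\|\le C\sqrt\gamma.
\end{equation}
By the Paley--Zygmund inequality, $|D^\top\xi''|^2\ge\rho_D^2/2$ with probability at least $1/12$. This event is independent of $(\tau,\omega')$. Hence $R^2\min(\rho_D^2,1)\le C\gamma$, and \eqref{eq:crude} gives the second claim.

The third claim uses stationarity. For a unit vector $e\in\R^d$,
\[
\E_\xi\big[((e\cdot\xi)^2-1)e^{i\sqrt{2\tau}\,\xi\cdot y}\big]=-2\tau(e\cdot y)^2e^{-\tau|y|^2}.
\]
By \eqref{eq:var}, $\E_\pi[((e\cdot\xi)^2-1)|\alpha|^2]=-2\lambda^{-1}J_n'(U^\top e)=0$. Suppose $\rho>0$ and put $\zeta=|V^\top\xi|^2/\rho^2$. Summing over the left singular vectors of $V$ gives $\E_\pi[\zeta|\alpha|^2]=R^2$.

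Let $\mathcal G=\{\zeta\le K\lambda^{-1/4},\ \tau\ge\lambda^{1/4}/K\}$. We have $|\alpha|\le C/\lambda$, $\E\zeta^9\le C$ and $\E\tau^{-8}\le C$. So $\E_\pi[\zeta|\alpha|^2\1_{\mathcal G^c}]\le CK^{-8}$, which is at most $R^2/2$ for a large constant $K$. On $\mathcal G$,
\[
m^2=\min(2\tau\rho^2\zeta,1)\ge K^{-1}\lambda^{1/4}\zeta\min(\rho^2,1).
\]
Multiply by $|\alpha|^2$, integrate, and apply \eqref{eq:gam}.
\end{proof}

The factor $\lambda^{1/4}$ is harmless when $R$ is large. When $R$ is small, we use identifiability instead.

\begin{lemma}\label{lem:curv}
Let $k\ge1$. There is $\lambda_0\in(0,1]$ such that $A$ is invertible whenever $\lambda\le\lambda_0$. In that case $\nu=1+\|A\|_\op$ and $\theta=\|A^{-1}B\|_\op$ satisfy
\[
\nu\le CR^2,\qquad \theta\le C\big(\Gamma\log(2+\rho)+\rho_D\sqrt{\gamma/\nu}\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: invertibility and the bound on $\nu$.} For small $\lambda_0$ and large $M_0$, \eqref{eq:oracle} makes $\E[(G-g)^2]$ as small as we wish. By \eqref{eq:test}, for each unit $\vartheta\in\R^k$ the function $\phi=\sum_j\vartheta_j\phi_j$ satisfies
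\begin{equation}\label{eq:nondeg}
\int G\,\partial_\vartheta\phi\,dt\ge3/4 .
\end{equation}
If $A\vartheta=0$, then $\partial_\vartheta G=0$, which contradicts \eqref{eq:nondeg}. So $A$ is invertible.

Put $\hat\phi(u)=\int\phi(t)e^{iu\cdot t}dt$, so that $|\hat\phi(u)|\le C(1+|u|)^{-2}$. Let $e$ be a top left singular vector of $A$. Then $|u|\ge\|A\|_\op\sqrt{2\tau}\,|e\cdot\xi'|$, and a one-dimensional Gaussian integral gives
\begin{equation}\label{eq:phi}
\E_\pi\big[(1+\tau)(1+|u|)^2|\hat\phi(u)|^2\big]\le C/\nu .
\end{equation}
The integral in \eqref{eq:nondeg} equals $-i\E_\pi[\beta\,(\vartheta\cdot u)\hat\phi]$, so it is at most $CR\nu^{-1/2}$. Thus $\nu\le CR^2$.

\emph{Step 2: passing to the population.} Let $\chi$ be $\phi/p_T$ or $\partial_\vartheta\phi/p_T$, and let $q$ be $1$ or $v\cdot Z$. By (E3), $|\E_n[\chi q(F-G)]|\le C\sqrt\cE$. By (E2) and (E4), $|(\E_n-\E)[\chi q\,e^{iu\cdot T+iw\cdot Z}]|\le C\eta\ell$. Integrating against $\alpha$ and $\beta$ gives
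\begin{equation}\label{eq:transfer}
|\E[\chi q(F-G)]|\le C\Gamma\log(2+\rho)\le C\delta .
\end{equation}
The last inequality uses \eqref{eq:crude} and $\rho\le C\lambda^{-2}$.

For the rest of the proof, choose unit vectors $v,\vartheta$ with $Bv=\theta A\vartheta$. Then $v\cdot B^\top\omega'=\theta\,\vartheta\cdot u$.

\emph{Step 3: $\gamma\le C\delta^2\nu$.} If $\theta\le1$, then $\rho\le C\nu$. Suppose $\theta>1$. Then $|\vartheta\cdot u|\le|B^\top\omega'|$, so $|(\vartheta\cdot u)\hat\phi|\le C\min(|B^\top\omega'|,1)$. Use \eqref{eq:nondeg} and \eqref{eq:transfer} with $\chi=\partial_\vartheta\phi/p_T$ and $q=1$, and then \eqref{eq:split} and \eqref{eq:gam}:
\[
\tfrac12\le|\E[\chi F]|=\big|\E_\pi[\alpha\,\Phi(w)(\vartheta\cdot u)\hat\phi]\big|\le C\sqrt\gamma\,\|\Phi(w)\| .
\]
By Lemma~\ref{lem:anti}(ii), $\|\Phi(w)\|^2=\E\psi(|V(Z-Z')|^2)\le C\rho^{-1/2}$. So $\rho\le C\gamma^2$. In both cases $\log^2(2+\rho)\le C(\nu+\gamma)$, and \eqref{eq:crude} gives $\gamma\le C\delta^2\nu$.

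\emph{Step 4: the bound on $\theta$.} Take $\chi=\phi/p_T$ and $q=v\cdot Z$. Then $\E[\chi qG]=0$ and $\E[\chi qF]=\E_\pi[\alpha\hat\phi\,\Phi_v(w)]$. By \eqref{eq:taylor} and \eqref{eq:gam},
\[
\big|\E[\chi qF]-\E_\pi[i\beta\hat\phi\,v\cdot w]\big|\le C\sqrt\gamma\,\big\||w|\hat\phi\big\|\le C\sqrt{\gamma/\nu}\,(\theta+\rho_D).
\]
Here we used $|w|\le\theta|u|+|D^\top\omega''|$ and \eqref{eq:phi}. Since $\omega''$ is conditionally centered,
\[
\E_\pi[i\beta\hat\phi\,v\cdot w]=-\theta\int G\,\partial_\vartheta\phi\,dt ,
\]
which has modulus at least $3\theta/4$. By Step 3, the error term containing $\theta$ can be absorbed. Now apply \eqref{eq:transfer}.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho\le1$ and $\rho\le C\Gamma/\sqrt\lambda$.
\end{lemma}
\begin{proof}
Recall that $\sqrt\gamma\le\Gamma/\sqrt\lambda$. If $k=0$, then $\rho=\rho_D$ and Lemma~\ref{lem:unc} suffices.

Suppose that $\lambda>\lambda_0$ or $R^2\ge\lambda^{-1/3}$. Then $\lambda^{1/4}R^2\ge cR^{1/2}$. Lemma~\ref{lem:unc} and \eqref{eq:crude} give
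\[
\min(\rho^2,1)\le C\gamma R^{-1/2}\le C\delta^2R^{-1/2}\log^2(2+CR^4)\le C\delta^2 .
\]
So $\rho<1$ and $\rho^2\le C\gamma$.

In the remaining case, Lemma~\ref{lem:curv} applies, and $\nu\log(2+\rho)\le C\lambda^{-1/3}\log(2+C\lambda^{-2})\le C\lambda^{-1/2}$. Lemmas~\ref{lem:unc} and~\ref{lem:curv} also give $\rho_D\sqrt{\gamma\nu}\le C\gamma$. Hence
\[
\rho\le\sqrt k\,\nu\theta+\rho_D\le C(\Gamma/\sqrt\lambda+\gamma).
\]
By \eqref{eq:crude}, the right side is at most $C\delta\log^2(2+\rho)$. This forces $\rho\le1$. Then $\gamma\le1$, so $\gamma\le\sqrt\gamma\le\Gamma/\sqrt\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We return to $\cE\le2\E_\pi[\alpha\Xi]$ and isolate the part of $\Xi$ that is linear in $Z$. Write $\alpha=\beta+(\alpha-\beta)$, and note that $\E_\pi[i\beta we^{iu\cdot t}]=B^\top\nabla h(At)$. Since $\rho\le1$, the bounds \eqref{eq:ray}, \eqref{eq:gam} and \eqref{eq:mom} give
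\begin{equation}\label{eq:lin}
\cE\le2\E_n[a\,Z\cdot B^\top\nabla h(AT)]+C\eta\sqrt\gamma\,\rho .
\end{equation}
Expand in an orthonormal basis of the row space of $B$. The first term becomes a sum of at most $k$ terms
\[
2\Delta[ay;v\cdot z],\qquad y=Bv\cdot\nabla h(AT),\quad |v|=1 .
\]
By (E4), each of them is at most $C\eps N(ay)$. It remains to bound $P=\|ay\|_n$. We do so by testing $F-G$ against $b\,(v\cdot Z)$, where $b=a^2y$. Note that $ay$, $b$ and $b^2$ belong to $\mathcal Y$.

We have $\|a\|_\infty\le CMR$ and $\|y\|_\infty\le\E_\pi[|\beta|m(1+|w|)]\le C\sqrt\gamma$. Also $\sqrt{\eps\gamma}\le\Gamma$ and $n^{-1}\le C\Gamma$. Therefore
\begin{equation}\label{eq:Nb}
N(ay)\le P+CMR\Gamma,\qquad N(b)\le CMR(P+MR\Gamma).
\end{equation}
By (E4) with the weight $b^2$,
\[
\|b\,(v\cdot Z)\|_n^2\le\|b\|_n^2+C\eps N(b^2)\le C(N(b)+n^{-1})^2 .
\]
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
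|\E_n[b\,(v\cdot Z)(F-G)]|\le CMR\Gamma(P+MR\Gamma).
\end{equation}
On the other hand,
\begin{align*}
\E_n[b\,(v\cdot Z)(F-G)]={}&\E_n\big[b\,\E_\pi[\alpha e^{iu\cdot T}\Phi_v(w)]\big]
+\E_\pi\big[(\alpha-\beta)\Delta[be^{iu\cdot T};(v\cdot z)e^{iw\cdot z}]\big]\\
&+\E_\pi\big[\beta\,\Delta[be^{iu\cdot T};(v\cdot z)(e^{iw\cdot z}-1)]\big].
\end{align*}
By (E4), \eqref{eq:ray} and \eqref{eq:gam}, the last two terms are at most $C\eps\sqrt\gamma\,N(b)\le C\Gamma N(b)$ in modulus. By \eqref{eq:taylor} and \eqref{eq:gam}, the inner expectation in the first term differs from $y$ by at most $C\sqrt\gamma\,\rho$. Finally, $\E_n[by]=P^2$ and $\E_n|b|\le\|a\|_nP\le CP$. Comparing with \eqref{eq:cs},
\[
P^2\le C\sqrt\gamma\,\rho\,P+CMR\Gamma(P+MR\Gamma),\qquad\text{so}\qquad P\le C(\sqrt\gamma\,\rho+MR\Gamma).
\]
Insert this into \eqref{eq:Nb} and \eqref{eq:lin}, and use $\sqrt\gamma\,\rho\le C\Gamma^2/\lambda$ from Lemma~\ref{lem:rho}. We obtain
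\[
\Gamma^2\le2\cE+2\eta^2R^2\le C\delta\Gamma^2+C\eta R\,\Gamma .
\]
Hence $\Gamma\le C\eta R=C\delta\lambda R$. Together with Lemma~\ref{lem:rho}, this proves \eqref{eq:key}. \qed

\section{Sharpness Property}

We can now show that the empirical objective is sharp at each of its own minimizers.

\begin{theorem}\label{thm:sharp}
Every minimizer satisfies $J_n'(v)\ge c\lambda R^2$ for all unit $v\in S^\perp$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:unc} and \eqref{eq:gam} give $\|\alpha\|_\tau\ge\sqrt{\tau_0}\,(cR-C\sqrt\gamma)\ge cR$. By \eqref{eq:var2}, it suffices to prove
\begin{equation}\label{eq:goal}
\|\alpha_1\|_\tau+\|\alpha_2-\alpha\|_\tau\le C\delta R .
\end{equation}
Take $q(z)=v\cdot z$ for $\alpha_1$, and $q(z)=(v\cdot z)^2-1$ for $\alpha_2-\alpha$. Since $r=(G-F)+a$, the function to be bounded is
\[
\frac1\lambda\E_n\big[(G-F)q(Z)e^{-iu\cdot T-iw\cdot Z}\big]+\frac1\lambda\Delta[ae^{-iu\cdot T};qe^{-iw\cdot z}]+\beta\,\E[q(Z)e^{-iw\cdot Z}].
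\]
By (E3) and \eqref{eq:key}, the first term is at most $C\lambda^{-1}(\sqrt\cE+\eps^{3/2}R)\le C\delta R$. By (E4), the second is at most $C\delta R\,\ell$, and $\|\ell\|_\tau\le C$ by \eqref{eq:mom}. By \eqref{eq:taylor}, the third is at most $C|\beta|m$.

To bound this last function, split at $\tau=1/\lambda$ and use $|\beta|\le C/\lambda$:
\[
\|\beta m\|_\tau^2\le\frac{\|\beta m\|^2}{\lambda}+\frac{C\rho^2}{\lambda^2}\,\E_\pi[\tau^2\1_{\tau>1/\lambda}]\le\frac{C(\gamma+\rho^2)}\lambda\le C\delta^2R^2 .
\]
Here we used $\E_\pi\tau^3<\infty$ and \eqref{eq:key}. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Existence is Lemma~\ref{lem:exist}. If $\rank(U)>k$, then $\Range(U^\top)\cap S^\perp$ contains a unit vector $v$. For this vector $J_n'(v)=0$, contrary to Theorem~\ref{thm:sharp}. This proves $\mathsf{(a)}$.

Part $\mathsf{(b)}$ is trivial for $k=0$. For $k\ge1$ and $\lambda\le\lambda_0$, the block $A$ is invertible. So $\rank(U)=k$ and $D=0$, and the row space of $U$ is that of $(I_k,\,A^{-1}B)$. By Lemma~\ref{lem:curv} with $\rho_D=0$,
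\[
\|\Pi_{\ker U}-\Pi_{S^\perp}\|_\op\le\theta\le C\Gamma\le C\eta R .
\]

For $\mathsf{(c)}$, Jensen's inequality and \eqref{eq:key} give $\E[(F-G)^2]\le\gamma\le C\lambda R^2$. Combine this with \eqref{eq:oracle}. \qed

\section{Optimality of the Threshold}

This section proves Theorem~\ref{thm:lower}. In both parts, a minimizer of low rank would violate the condition $J_n'(v)\ge0$.

\subsection{Proof of Part $\mathsf{(a)}$}
Let $\bar Y=\E_nY$ and $y=Y-\bar Y$. At $U=0$ the fit is $\bar Y/(1+\lambda)$. So $r=y+\bar r$, where $\bar r=\lambda\bar Y/(1+\lambda)\in[0,2\lambda]$. By \eqref{eq:var}, $J_n'(v)$ is a positive multiple of
\begin{equation}\label{eq:zero}
\bar r\,\E_n[r(v\cdot X)^2]-(\E_n[r\,v\cdot X])^2 .
\end{equation}
Condition on responses with $\|y\|_n\ge1/2$, which occur with probability at least $1/2$. Then $n|\E_n[yX]|^2/\|y\|_n^2$ has law $\chi^2_d$. Splitting it as $\chi_1^2+\chi_{d-1}^2$ shows that it exceeds $(d+s)/4$ with probability at least $c_1e^{-s/2}$. In that event $|\E_n[yX]|\ge\eps/4$.

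Apply Lemma~\ref{lem:chain} to $(v\cdot z)^2$ with $x=C(d+s)$, and recall that $\E_ny=0$. Outside an event of probability $c_1e^{-s/2}/2$,
\[
\|\E_n[yXX^\top]\|_\op\le C\eps,\qquad \|\E_n[XX^\top]\|_\op\le C .
\]
Let $v$ be the direction of $\E_n[yX]$. For $\lambda\le c\eps$, the quantity \eqref{eq:zero} is at most $C\lambda(\eps+\lambda)-(\eps/4-C\lambda)^2<0$. \qed

\subsection{Proof of Part $\mathsf{(b)}$}
Here we put $\eps=\sqrt{d/n}$ and $\sigma^2=\eps^2\log(1/\eps)$. By hypothesis $\eps$ is small, $d$ is large and $\eps\ge d^{-1/2}$. Suppose that some minimizer has rank at most $k$ and that $\eps^2\le\lambda\le\eps$. We show that $\lambda\ge c\eps$.

\emph{Step 1: a fit of low rank stays close to $g$.} Condition on the $X_i$. The fitted vector is $F=QY$, where $Q=I-(I+K_U/(n\lambda))^{-1}$ and $K_U$ is the kernel matrix. We have $0\preceq Q\preceq I$ and $\tr Q\le1/\lambda\le d$.

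For $U\in\R^{k\times d}$, the function $(x,x')\mapsto|U(x-x')|^2$ is a quadratic polynomial in $kd$ parameters. These functions therefore form a VC-subgraph class of dimension at most $Ckd$ \cite{GJ}, and so do the kernels. A class bounded by $1$ and of dimension $d'$ has $t$-covering numbers at most $(C/t)^{Cd'}$ in $L^2$ of any probability measure \cite[Theorem 2.6.7]{VW}. Apply this to the empirical measure of pairs with $t=\eps^4$, and use a grid of spacing $\eps^2$ for $1/\lambda$. The matrices $Q$ then have an $\eps^2$-net in operator norm of size $e^x$, where $x\le Cn\sigma^2$.

For a fixed $Q$, the Hanson--Wright and Hoeffding inequalities \cite{Ver} give, with probability $1-4e^{-x'}$,
\[
\epsilon^\top Q\epsilon\le C(\tr Q+x'),\qquad |\epsilon^\top(I-Q)g|\le C\sqrt{x'}\,|(I-Q)g| .
\]
Take a union bound over the net. With probability $0.99$, for all $Q$,
\[
\epsilon^\top Q\epsilon\le Cn\sigma^2,\qquad |\epsilon^\top(I-Q)g|\le\tfrac14g^\top(I-Q)g+Cn\sigma^2 .
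\]
Optimality gives $n^{-1}Y^\top(I-Q)Y=J_n\le L_n(g,I)=1+\lambda\|g\|_{H_k}^2$. Expanding $Y=g+\epsilon$ yields $g^\top(I-Q)g\le Cn(\lambda+\sigma^2)$. Since $F-g=Q\epsilon-(I-Q)g$ and $n\lambda R^2=Y^\top Q(I-Q)Y$, we conclude that
\[
\|F-g\|_n^2+\lambda R^2\le C(\lambda+\sigma^2).
\]
Put $b=rF$ and $b_0=\epsilon g$. Then $\E_nb=\lambda R^2$ and $b-b_0=(F-g)(Y-F-g)$. Hence
\[
\|b-b_0\|_n\le C(1+R)\|F-g\|_n\le C(\lambda+\sigma^2)/\sqrt\lambda\le C\sqrt\eps .
\]

\emph{Step 2: the first-order condition.} For the Gaussian kernel $\tau=1$, and \eqref{eq:var2} reads $J_n'(v)=2\E_n[b(v\cdot X)^2]-2\lambda\|\alpha_1\|^2$. So $W=\E_n[bZZ^\top]$ is positive semidefinite.

Let $W_0=\E_n[b_0ZZ^\top]$ and $p=d-k$. With probability $0.95$,
\begin{gather*}
\|W_0\|_\op\le C\eps,\qquad \|W_0\|_F^2\ge cd\eps^2,\qquad \|Z^\top W_0Z\|_n\le Cd\eps^2,\\
\big\||Z|^2-p\big\|_n\le C\sqrt d,\qquad |\E_n[b_0(|Z|^2-p)]|\le C\eps .
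\end{gather*}
The first bound follows from Lemma~\ref{lem:chain} and $|\E_nb_0|\le Cn^{-1/2}$. For the second, write
\[
\|W_0\|_F^2=n^{-2}\sum_{i,j}\epsilon_i\epsilon_jg_ig_j(Z_i\cdot Z_j)^2 .
\]
The diagonal part concentrates at order $d^2/n$, and the off-diagonal part is centered with variance $O(d^2/n^2)$. For the third, $\E[(Z_i^\top W_0Z_i)^2]\le C(d^4/n^2+d^2/n)\le Cd^4/n^2$, because $n\le d^2$. The last two bounds follow from second moments.

These bounds and Step 1 give
\begin{gather*}
\langle W,W_0\rangle=\|W_0\|_F^2+\E_n[(b-b_0)Z^\top W_0Z]\ge cd\eps^2,\\
\tr W=p\lambda R^2+\E_n[b(|Z|^2-p)]\le Cd(\lambda+\eps^{3/2}).
\end{gather*}
Since $W\succeq0$, we have $\langle W,W_0\rangle\le\|W_0\|_\op\tr W$. Thus $c\eps\le\lambda+\eps^{3/2}$, and so $\lambda\ge c\eps$. \qed

\section{Invariance and Relaxation of Assumptions}\label{sec:relax}

\subsection{Linear Changes of Coordinates}
Suppose that we observe $LX+x_0$ with $L$ invertible. As in \cite[Section 7]{CLLR}, minimizers correspond under $U\mapsto UL^{-1}$ and a translation of $f$. The statements of Theorem~\ref{thm:upper} on rank and prediction are unchanged. The subspace bound is multiplied by at most the condition number of $L$. In particular, the theorem applies to Gaussian covariates with any nonsingular covariance, when $Y$ is a function of $k$ linear forms and of independent noise.

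\subsection{Noise That Depends on $Z$}
Under the noise model of \cite{CLLR}, a sample size linear in $d$ still suffices for each fixed $\lambda$. The range of $\lambda$ that we obtain is smaller.

\begin{proposition}\label{prop:relax}
In Assumption~\ref{as:noise}, require only that $Z$ be independent of $T$ and that $\E[Y|X]=g(T)$. Keep the other assumptions, let $|Y|\le M$, and let constants depend on $M$. For $s\ge\log n$, with probability at least $1-e^{-s}$, the following holds for all $\lambda\in[C((d+s)/n)^{1/4},\Lambda]$. Minimizers exist and have rank at most $k$, with equality if $\lambda\le\lambda_0$.
\end{proposition}
\begin{proof}
Redefine $\delta=\sqrt\eps/\lambda$, so that $\eps=\delta^2\lambda^2$. Properties (E1)--(E3) and Lemmas~\ref{lem:anti}, \ref{lem:id} and \ref{lem:exist} are unaffected.

Given the $T_i$, the variables $Y_ie^{iu\cdot T_i}(q(Z_i)-\E q)$ are independent and centered, and they are dominated by $M|q(Z_i)-\E q|$. So the proof of (E4) applies to the two weights $y=Y$ and $y=1$, with bound $C\eps\ell$. By the Fourier representation of $G$, the bounds (E4) and \eqref{eq:ray} then hold for $y=a$ with $C(1+\|\beta\|)$ in place of $N(a)$.

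We have $\log(2+\rho)\le C\lambda^{-1/4}$ and $\|\beta\|\le R+C\sqrt\gamma$. The first display in the proof of Lemma~\ref{lem:crude} therefore gives
\[
\gamma\le C\delta^4\lambda^{3/2}R^2,\qquad \cE\le2\E_\pi[\alpha\Xi]\le C\delta^4\lambda^{5/2}R^2 .
\]
With these bounds, the proofs of \eqref{eq:oracle}, of Lemma~\ref{lem:unc} and of Step 1 of Lemma~\ref{lem:curv} apply unchanged. Lemma~\ref{lem:unc} yields $\rho^2\le C\delta^4\lambda^{5/4}$, so \eqref{eq:key} holds.

In the proof of Theorem~\ref{thm:sharp}, the second term is now at most $C\lambda^{-1}\eps R\ell\le C\delta R\ell$. That theorem therefore holds, and the statements on rank follow as before.
\end{proof}

\section{Open Questions}
\begin{itemize}
\item (Constant confidence.) Theorem~\ref{thm:upper} requires $s\ge\log n$. For fixed $d$ and a constant failure probability, a factor $\sqrt{\log n}$ remains between the two bounds.
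\item (Dependence on the model.) Theorem~\ref{thm:lower} concerns smooth $g$. A particular rough $g$ has a larger slope $\lambda\|f\|_H^2$, and its own threshold may be lower. We do not claim that the factor $M$, the prediction rate, or the exponent in Proposition~\ref{prop:relax} is optimal.
\item (Algorithms.) All our upper bounds concern global minimizers. We do not know when descent methods reach them with $n$ proportional to $d$.
\end{itemize}

\end{document}
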